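\documentclass{ws-procs975x65}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\cR}{{\cal R}}
\begin{document}

\title{Which matter couplings leave the connection auxiliary in $f(R)$ gravity?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In Palatini $f(R)$ gravity the connection is auxiliary because matter is assumed not to couple to it. We replace this assumption with a necessary and sufficient condition. For any number of scalar and gauge fields with healthy kinetic terms, and any non-degenerate analytic coupling to torsion and non-metricity, the connection carries either one degree of freedom or none. It carries none exactly when one trace of the hypermomentum is a combination of four explicit types of current. No tuning of higher order interactions produces further exceptions. Couplings that are linear in the connection and violate the condition always lead to a ghost. For two-derivative couplings, fermions included, the condition is the vanishing of a single function.
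\end{abstract}

\bodymatter

Every attempt to go beyond General Relativity, whether prompted by quantum gravity, by inflation or by the present acceleration of the universe, faces an elementary question: which fields does the new theory propagate? When the connection is independent of the metric, the gravitational action alone does not decide the answer. One must also say how matter couples to the connection. $f(R)$ gravity\cite{review} is the simplest theory in which this happens, and it is simple enough for the question to be answered exactly for a very wide class of couplings.

With $\kappa=8\pi G$, and $\cR=g^{\mu\nu}R_{\mu\nu}(\Gamma)$ the scalar curvature of the independent connection, the action is
\be
\label{action}
S=\int d^4x\sqrt{-g}\left[\frac{f(\cR)}{2\kappa}+L\right],\qquad f'>0,\quad f''\neq0 .
\ee
The Palatini version of the theory is defined by requiring the hypermomentum to vanish,
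\be
\label{assumption}
\Delta_\lambda{}^{\mu\nu}\equiv-2\,\frac{\partial L}{\partial\Gamma^\lambda{}_{\mu\nu}}=0 .
\ee
Sotiriou\cite{source} stressed that this is a physical assumption, and that it reduces the connection to an auxiliary field. The theory is then Brans--Dicke theory with $\omega_0=-3/2$, whose scalar obeys an algebraic equation\cite{flanagan,equiv}, and this remains true if torsion is allowed\cite{torsion}. Dropping (\ref{assumption}) gives metric-affine $f(R)$ gravity\cite{sotlib}.

The status of the connection in the latter theory is only partly known. It has been argued to become dynamical in general\cite{vsl,iosifidis}. On the other hand, it stays auxiliary when matter couples only through the symmetric Ricci tensor\cite{afonso}. The closest result to ours is that of Pradisi and Salvio\cite{ps}. They showed that the connection is not dynamical when it enters $L$ only through covariant derivatives of matter fields. For more general couplings they observed that a scalar can acquire a kinetic term, apart from special cases which they did not determine. The connection has also been eliminated explicitly for general two-derivative actions linear in the curvature\cite{rz,andrei}, and models quadratic in the curvature are known both with and without a propagating scalar\cite{hhm,dioguardi}.

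Our aim here is to determine all the special cases, allowing couplings of arbitrary order in the connection and in the matter field strengths. The difficulty is necessity. A mode can be removed by a nonlinear constraint even when no field is visibly auxiliary, as happens for the tuned series of interactions in massive gravity\cite{drgt,drm}. The conditions for such a constraint are nonlinear partial differential equations for the Lagrangian, whose general solution is not known\cite{ckr}. We will see that in the present problem they can be solved completely.

We work in four dimensions with signature $(-+++)$, and write $C^\lambda{}_{\mu\nu}$ for the difference between $\Gamma^\lambda{}_{\mu\nu}$ and the Levi-Civita connection of $g$, with $\mu$ the derivative index. The connection may be unconstrained, symmetric, metric compatible, or have traceless torsion. The last option fixes the gauge when $L$ is projectively invariant. For now, matter consists of $N$ real scalars $\chi^a$ and $N_A$ abelian or non-abelian gauge fields $A^i$, with field strengths $F^i$ and $D\chi^a=d\chi^a+K^a_i(\chi)A^i$. Massive vectors are included through Higgs or St\"uckelberg scalars. The Lagrangian
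\be
\label{matter}
L=L(\chi,D\chi,F,C)
\ee
is any gauge invariant scalar built from these arguments, the metric and the Levi-Civita tensor $\epsilon^{\mu\nu\rho\lambda}$, that is analytic near $D\chi=F=C=0$. Fermions will be added at the end.

The first step is standard. Let $V(\phi)$ be the Legendre transform of $f$, so that $f(\cR)$ can be replaced by $\phi\cR-V(\phi)$, and put $\sigma=\ln\phi$ and $u_\mu=\partial_\mu\sigma$. One has $\cR=R(g)+\nabla^{(g)}_\mu w^\mu+q(C)$, where
\be
w^\mu=C^{\mu\nu}{}_\nu-C^\nu{}_\nu{}^\mu,\qquad
q(C)=C^\lambda{}_{\lambda\rho}C^{\rho\nu}{}_\nu-C_{\lambda\nu\rho}C^{\rho\lambda\nu}.
\ee
Define
\be
U^\lambda{}_{\mu\nu}=\frac12\left(\delta^\lambda_\mu u_\nu+\zeta\,\delta^\lambda_\nu u_\mu-g_{\mu\nu}u^\lambda\right),
\ee
with $\zeta=0$ for a metric compatible connection and $\zeta=1$ otherwise, so that $U$ is always an allowed value of $C$. Direct contraction gives $q(C-U)=q(C)-u\cdot w-\frac32u^2$. After one integration by parts, $C$ enters the action without derivatives. Eliminating it, we obtain
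\bea
\label{bd}
S&=&\int d^4x\sqrt{-g}\left[\frac{1}{2\kappa}\left(\phi R(g)+\frac{3}{2\phi}(\partial\phi)^2-V\right)+W\right],\\
\label{W}
W(\sigma,\chi,u,D\chi,F)&=&\mathop{\rm stat}_{C}\left[\frac{\phi}{2\kappa}\,q(C-U)+L\right],
\eea
where ``stat'' denotes the stationary value.

We make two assumptions. The first is that the Hessian in $C$ of the bracket in (\ref{W}) is non-degenerate at $u=D\chi=F=C=0$. This point is stationary, since there is no Lorentz invariant tensor of odd rank. The implicit function theorem then gives a unique analytic solution $C$ through it, and this is the branch we consider. All statements below refer to a neighbourhood of given values $(\sigma_0,\chi_0)$ and of $u=D\chi=F=0$, where they are exact.

Expand $W$ in powers of $u$, $D\chi$ and $F$, giving each of them degree one. Lorentz invariance forbids terms of degree one, and those of degree two are
\be
\label{W2}
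-\frac12G_{ab}D\chi^a\!\cdot\! D\chi^b-b_a\,u\!\cdot\! D\chi^a-\frac{z}{2}u^2
-\frac14k_{ij}F^i_{\mu\nu}F^{j\mu\nu}+\vartheta_{ij}\epsilon^{\mu\nu\rho\lambda}F^i_{\mu\nu}F^j_{\rho\lambda},
\ee
with coefficients depending on $(\sigma,\chi)$. The second assumption is that the matter fields are healthy, {\em i.e.}~that $G_{ab}$ and $k_{ij}$ are positive definite. We write $G^{ab}$ and $k^{ij}$ for their inverses. The form $q$ is non-degenerate on each of the three constrained classes of connections, which is the familiar uniqueness of the Palatini connection. For these classes, both assumptions therefore hold if $L$ has ordinary kinetic terms and $\phi/\kappa$ is large enough.

In terms of $h_{\mu\nu}=\phi g_{\mu\nu}$, the action (\ref{bd}) is General Relativity with the matter Lagrangian $P=\phi^{-2}(W-V/2\kappa)$, which contains no derivatives of $h$. The count of degrees of freedom thus depends on the {\em kinetic matrix}, the Hessian of $W$ with respect to the time components $u_0$, $D_0\chi^a$ and $F^i_{0\mu}$. If its determinant is not identically zero, then by analyticity it is non-zero on an open dense set. On that set all these velocities can be solved for, and the only constraints are those of diffeomorphism and gauge invariance. The theory then has $2+N+2N_A+1$ degrees of freedom, one more than the graviton and matter. The remaining case is settled by our main result.

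\medskip
\noindent{\bf Theorem.} {\em Under the above assumptions the following are equivalent.

\noindent {\rm (a)} The kinetic matrix is identically singular.

\noindent {\rm (b)} There are gauge covariant functions $v^a$, $e^i_a$, $\beta_{ai}$, $\beta_{abc}$ of $(\sigma,\chi)$ such that, with
\be
\label{shift}
\theta^a=D\chi^a-v^au,\qquad H^i=F^i-e^i_a\,u\wedge\theta^a,
\ee
the Lagrangian $W$ has the form
\be
\label{normal}
W=W_*(\sigma,\chi,\theta,H)+\epsilon^{\mu\nu\rho\lambda}u_\mu\theta^a_\nu\left(\beta_{ai}H^i_{\rho\lambda}+\beta_{abc}\theta^b_\rho\theta^c_\lambda\right).
\ee
{\rm (c)} There is an invertible, gauge covariant redefinition
\be
\label{redef}
\chi=\chi(\sigma,\tilde\chi),\qquad A^i=\tilde A^i+a^i_b(\sigma,\tilde\chi)\,\tilde D\tilde\chi^b,
\ee
after which $P$ is, up to a total derivative, a function $\tilde P(h,\sigma,\tilde\chi,\tilde D\tilde\chi,\tilde F)$.}
\medskip

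In case (c) the equation for $\sigma$ is algebraic, as in the Palatini theory, and determines it wherever $\partial^2\tilde P/\partial\sigma^2\neq0$. What remains is General Relativity with a first order Lagrangian for the original number of matter fields. This is what we mean by saying that the connection is auxiliary.

Condition (b) is really a statement about the hypermomentum. Define the matter momenta by $\delta L=\Pi_a^\mu\,\delta D_\mu\chi^a+\frac12\Pi_i^{\mu\nu}\delta F^i_{\mu\nu}$ at fixed $\chi$ and $C$. By stationarity, we may hold $C-U$ fixed when differentiating (\ref{W}). The derivatives of $W$ with respect to $D\chi$ and $F$ are therefore these momenta, while
\be
\frac{\partial W}{\partial u_\mu}=J^\mu\equiv\frac14\left(\Delta^{\mu\nu}{}_\nu-\Delta_\nu{}^{\nu\mu}-\zeta\,\Delta_\nu{}^{\mu\nu}\right).
\ee
Differentiating with respect to $u$ at fixed $\theta$ and $H$ shows that (\ref{normal}) is equivalent to
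\be
\label{criterion}
J^\mu=-v^a\Pi^\mu_a-e^i_a\,\Pi_i^{\mu\nu}\theta^a_\nu
+\epsilon^{\mu\nu\rho\lambda}\theta^a_\nu\left(\beta_{ai}H^i_{\rho\lambda}+\beta_{abc}\theta^b_\rho\theta^c_\lambda\right)
\ee
on the solution of the connection equation. This is the condition that replaces (\ref{assumption}). It restricts only four components of $\Delta$, and it does not involve the form of $f$. The proof will also show that $v$, $e$ and $\beta$ can be read off from the terms of $W$ of degree at most four.

We first prove that (a) implies (b), working at fixed $(\sigma,\chi)$. Two operations preserve (a). One is the substitution (\ref{shift}), because at fixed spatial components it is an invertible linear map of the time components. The other is the subtraction of the $\epsilon$ terms in (\ref{normal}), because these are linear in the time components.

Choose $v^a=-G^{ab}b_b$. The scalar part of (\ref{W2}) becomes $-\frac12G_{ab}\theta^a\cdot\theta^b-\frac12Zu^2$, with
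\be
\label{Z}
Z=z-G^{ab}b_ab_b .
\ee
At the origin the kinetic matrix has diagonal blocks $Z$, $G$ and $k$, so (a) requires $Z=0$. A Lorentz invariant has an even number of indices, and $u\wedge u=0$. Hence the only cubic terms containing $u$ are $c_{ai}u_\mu\theta^a_\nu F^{i\mu\nu}$ and the analogous term with the dual of $F$. Substituting $F=H+e\,u\wedge\theta$ in the $k$ term of (\ref{W2}) produces the cubic term $-k_{ij}e^j_au_\mu\theta^a_\nu H^{i\mu\nu}$, so the choice $e^i_a=k^{ij}c_{aj}$ cancels the first of these. The dual term, including its contribution from $\vartheta$, defines $\beta_{ai}$ and can be subtracted. We are left with a function $\hat W(u,p)$, where $p=(\theta,H)$, which satisfies (a) and contains $u$ only in terms of degree four or more.

Suppose that $n\geq4$ is the lowest degree at which $u$ appears. Let $\xi$ be a timelike covector, and consider the variation
\be
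\label{var}
\delta u=s\,\xi,\qquad \delta\theta^a=y^a\xi,\qquad \delta H^i=\xi\wedge y^i .
\ee
For $\xi=dt$ this is a general variation of the velocities. Write the second derivative of $\hat W$ along (\ref{var}) as
\be
M_0s^2+2s\left(m_ay^a+m_i\cdot y^i\right)+M(y,y).
\ee
Here $M_0$, $m$ and $M$ are quadratic polynomials in $\xi$. The part of $y^i$ along $\xi$ drops out, so $\xi\cdot m_i=0$ identically, and we may take $\xi\cdot y^i=0$. At degree zero,
\be
M(y,y)=-\xi^2\left(G_{ab}y^ay^b+k_{ij}\,y^i\cdot y^j\right),
\ee
which is positive definite. Condition (a) is therefore the vanishing of the Schur complement,
\be
\label{schur}
M_0-M^{-1}(m,m)=0 .
\ee
By Lorentz invariance and homogeneity, this holds as a power series in $(u,p)$ for every timelike $\xi$.

Now $M_0$ and $m$ have no terms of degree less than $n-2$, so $M^{-1}(m,m)$ has none of degree less than $2n-4$. The part of (\ref{schur}) of degree $n-2$ says that the second derivative in $u$ of the degree $n$ part of $\hat W$ vanishes along every timelike direction, and hence vanishes altogether. The $u$-dependent terms of degree $n$ are thus
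\be
u_\mu B^\mu(p,\ldots,p),
\ee
where $B^\mu$ is a Lorentz covariant symmetric multilinear form with $r=n-1\geq3$ arguments. The part of (\ref{schur}) of degree $2n-4$ reads
\be
\label{squares}
\xi^2M_0^{(2n-4)}+G^{ab}m_am_b+k^{ij}\,m_i\cdot m_j=0,
\ee
where $m$ now stands for its part of degree $n-2$.

All possible tuning of higher order interactions is contained in the first term of (\ref{squares}). But (\ref{squares}) is a polynomial identity in $\xi$, so it also holds for real null $\xi$, where that term disappears. The metric is positive semidefinite on the space orthogonal to a null $\xi$, with kernel spanned by $\xi$. The other two terms are therefore non-negative and must vanish separately, which gives $m_a=0$ and $m_i\propto\xi$. Call $p$ a {\em wave} with wave vector $\xi$ if $\xi$ is null, $\theta^a=y^a\xi$ and $H^i=\xi\wedge y^i$ with $\xi\cdot y^i=0$. We have shown that $m_ay^a+m_i\cdot y^i=0$ for every wave. After polarization this reads
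\be
\label{cons}
\xi_\mu B^\mu(p_1,p_2,\ldots,p_r)=0
\ee
whenever one of the arguments is a wave with wave vector $\xi$, the others being arbitrary.

Equation (\ref{cons}) says that $B^\mu$ is a conserved current of free scalar and Maxwell fields. Such currents are known to be very restricted (see Anco and Pohjanpelto\cite{anco} for the Maxwell field), and the case we need has a short direct proof. Complexify, and write $\xi_{AA'}=\lambda_A\bar\lambda_{A'}$ in two-spinor notation. For each internal index, take the scalar waves $\theta=\lambda_A\bar\lambda_{A'}$ and the gauge waves of definite helicity, $H=\lambda_A\lambda_B\varepsilon_{A'B'}$ and $H=\varepsilon_{AB}\bar\lambda_{A'}\bar\lambda_{B'}$. These span the space of all $p$, so it suffices to evaluate $B$ on them.

Since (\ref{cons}) is polynomial, $\lambda$ and $\bar\lambda$ can be treated as independent. A gauge wave depends on only one of them, so the other is free in (\ref{cons}). Consequently, each gauge wave among the arguments makes the vector $B^\mu$ orthogonal to a complex two-plane, and each scalar wave makes it orthogonal to a line. The subspaces associated with any one type of wave span the whole four-dimensional space. Each further argument can therefore be chosen to raise the dimension of the sum of these subspaces, until it reaches four. If $r\geq4$, or if $r=3$ and one argument is a gauge wave, the sum is the whole space for an open set of spinors. Then $B^\mu$ vanishes on this open set and, being polynomial, vanishes identically.

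Only $r=3$ with three scalar waves remains. For fixed internal indices, Lorentz covariance gives
\be
B^\mu=\alpha_1\xi_1^\mu\,\xi_2\!\cdot\!\xi_3+\alpha_2\xi_2^\mu\,\xi_1\!\cdot\!\xi_3+\alpha_3\xi_3^\mu\,\xi_1\!\cdot\!\xi_2
+\beta\,\epsilon^{\mu\nu\rho\lambda}\xi_{1\nu}\xi_{2\rho}\xi_{3\lambda}.
\ee
Contracting with the three null vectors in turn gives $\alpha_2+\alpha_3=\alpha_1+\alpha_3=\alpha_1+\alpha_2=0$, so only the last term survives. The quartic terms containing $u$ are thus of the $\beta_{abc}$ type in (\ref{normal}), and can be subtracted. If any dependence on $u$ remained, it would begin at some degree $n\geq5$, and the same argument would give $B=0$, a contradiction. By analyticity, (\ref{normal}) follows. The functions $v$, $e$ and $\beta$ are analytic and gauge covariant, because they were determined uniquely by Taylor coefficients of the invariant function $W$, with $\beta_{abc}$ taken antisymmetric. This proves (b).

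We next show that (b) implies (c). The first step is the usual straightening of a null vector of the kinetic matrix\cite{ckr}. Define $\chi(\sigma,\tilde\chi)$ by $\partial\chi^a/\partial\sigma=v^a$, with $\chi=\tilde\chi$ at $\sigma_0$. This flow commutes with gauge transformations, so $\theta^a=(\partial\chi^a/\partial\tilde\chi^b)D\tilde\chi^b$. Absorbing the Jacobian into $W_*$, $e$ and $\beta$, we may assume that $v=0$ and $\theta=D\chi$.

For any covariant $a^i_b$, the second redefinition in (\ref{redef}) gives, in matrix notation,
\bea
\label{Dchi}
D\chi&=&(1+Ka)\,\tilde D\chi,\\
\label{Fnew}
F&=&(1+aK)\,\tilde F+\partial_\sigma a_b\;u\wedge\tilde D\chi^b+t_{bc}\,\tilde D\chi^b\wedge\tilde D\chi^c,
\eea
where $t_{bc}=\partial_{[b}a_{c]}+\frac12[a_b,a_c]$. Let $a$ solve the linear equation $\partial_\sigma a=e\,(1+Ka)$ with $a=0$ at $\sigma_0$. The solution is covariant, and near $\sigma_0$ the redefinition has the inverse $\tilde A=A-a(1+Ka)^{-1}D\chi$. The middle term of (\ref{Fnew}) now cancels in $H$. Neither $\theta$ nor $H$ contains $u$, and so neither does $W_*$.

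The $\epsilon$ terms of (\ref{normal}) contribute $\int u\wedge\Omega$ to the action. Here $\Omega$ is a gauge invariant, metric independent combination of the three-forms $\tilde D\chi\wedge\tilde F$ and $\tilde D\chi\wedge\tilde D\chi\wedge\tilde D\chi$, with coefficients depending on $(\sigma,\chi)$. Let $\hat\Omega$ be obtained by integrating these coefficients from $\sigma_0$ to $\sigma$. By $\tilde D\tilde D\chi=K\tilde F$ and $\tilde D\tilde F=0$, the difference $u\wedge\Omega-d\hat\Omega$ contains only wedge products of $\tilde D\chi$ and $\tilde F$. This proves (c).

Finally, suppose that (c) holds. The kinetic matrix of $\tilde P$ has a vanishing row. Two first order Lagrangians that differ by a total derivative have the same kinetic matrix, since it is the coefficient of the accelerations in the field equations. The redefinition of the scalars acts on the velocities by an invertible linear map. So do (\ref{Dchi}) and (\ref{Fnew}) at fixed spatial components, because $\det(1+aK)=\det(1+Ka)\neq0$. Hence (a) holds, and the proof is complete.

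Positivity is essential in this argument. The function $W=-\partial\chi^1\!\cdot\partial\chi^2+(\partial\chi^1)^2\,u\cdot\partial\chi^1$ has an indefinite $G_{ab}$. Its kinetic matrix is singular, since the rows of $\sigma$ and $\chi^2$ are proportional, but it is not of the form (\ref{normal}).

Let us turn to the consequences. After the redefinition of the scalars, the terms of degree two describe a scalar-tensor theory with
\be
\omega=-\frac32+\frac{\kappa Z}{\phi}.
\ee
The extra mode is healthy for $Z>0$ and is a ghost for $Z<0$. If $Z\equiv0$ but (\ref{criterion}) fails, the mode is still present, although it has no kinetic term on constant backgrounds. The value $\omega=-3/2$ alone therefore does not make the connection auxiliary.

The result is sharpest when $L$ is linear in the connection, $L=L_0-\frac12\Delta_\lambda{}^{\mu\nu}C^\lambda{}_{\mu\nu}$, with $L_0$ and $\Delta$ functions of $(\chi,D\chi,F)$. Shifting $C$ by $U$ in (\ref{W}) shows that $W$ is $J\cdot u$ plus terms independent of $u$. In the original variables $M_0=0$, so the Schur complement equals $-M^{-1}(m,m)$ and is negative unless $m=0$. If $m$ vanishes identically, its parts of degree zero and one give $b_a=c_{ai}=0$, so that $v=e=0$. We conclude that {\em for a linear coupling, either
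\be
J^\mu=\epsilon^{\mu\nu\rho\lambda}D_\nu\chi^a\left(\beta_{ai}F^i_{\rho\lambda}+\beta_{abc}D_\rho\chi^bD_\lambda\chi^c\right)
\ee
and the connection is auxiliary, or the theory has a ghost on an open dense set of backgrounds.} If $L$ is built without the Levi-Civita tensor, the condition is simply $J^\mu=0$.

Two examples illustrate the alternatives. Take a symmetric connection, and let $Q_\mu=\frac12C^\lambda{}_{\lambda\mu}=-\frac14g^{\alpha\beta}\nabla_\mu g_{\alpha\beta}$, which equals $u_\mu$ when $C=U$. Consider first
\be
L=L_0\left(\chi,\;D\chi^a-v^aQ,\;F^i-e^i_a\,Q\wedge D\chi^a\right),\qquad e^i_av^a=0,
\ee
with $v(\chi)$ and $e(\chi)$ covariant. At fixed $C-U$ this depends on $u$ only through $\theta$ and $H$. The connection is therefore auxiliary, however nonlinearly the non-metricity enters. In contrast,
\be
L=-\frac12(\partial\chi)^2+\alpha\,(\partial\chi)^2\,Q\cdot\partial\chi,\qquad\alpha\neq0,
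\ee
has $Z=0$ but $J_\mu=\alpha(\partial\chi)^2\partial_\mu\chi$, so it has a ghost. Terms of degree higher than four in $(\partial\chi,C)$ do not change $W$ up to degree four. By the theorem, no series of such terms can remove the extra mode.

Fermions, the usual reason for giving up (\ref{assumption}), can be included for two-derivative couplings of the type catalogued by Rigouzzo and Zell\cite{rz}. Collect them in a left-handed multiplet $\psi$ with the Levi-Civita kinetic term $\frac i2\bar\psi\gamma^\mu D_\mu\psi+{\rm h.c.}$ Let the rest of $L$ contain no derivatives of $\psi$ and be at most quadratic in $(D\chi,C)$. We take the quadratic coefficients to depend only on $\chi$, and the linear terms to be couplings to currents $\bar\psi\gamma^\mu T(\chi)\psi$ with $T$ Hermitian. This covers the Standard Model with both minimal and non-minimal couplings of its fermion currents to $C$. Under the same two assumptions as before, {\em the connection is auxiliary if and only if $Z\equiv0$, whatever the fermion couplings.}

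Indeed, eliminating $C$ gives the terms quadratic in $(u,D\chi)$ in (\ref{W2}), with coefficients independent of $\psi$. It also gives couplings of $u$ and $D\chi$ to currents, and terms containing neither $u$ nor $D\chi$. Where $Z\neq0$ the bosonic kinetic matrix is invertible and $\sigma$ propagates. If $Z\equiv0$, redefine the scalars as above, pass to the metric $h$, and replace $\psi$ by $\phi^{3/4}\psi$, which restores the canonical kinetic term. Then $u$ survives only in a term $u_\mu\bar\psi\gamma^\mu T_0\psi$, with $T_0(\sigma,\tilde\chi)$ Hermitian and gauge covariant. Put $\psi=Y\tilde\psi$, where $\partial_\sigma Y=iT_0Y$ and $Y=1$ at $\sigma_0$. The matrix $Y$ is unitary, so the kinetic term stays canonical, and its derivative cancels the remaining term in $u$. Thus $\sigma$ is undifferentiated and multiplies no derivative of $\tilde\psi$, as claimed. In particular, $Z\equiv0$ if only fermions couple to the connection.

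To sum up, the assumption (\ref{assumption}) is much stronger than what is needed to make the connection of $f(R)$ gravity auxiliary. For healthy scalar and gauge fields the exact requirement is eq.~(\ref{criterion}). When it holds, an explicit redefinition turns the theory into General Relativity with modified matter interactions. When it fails, there is exactly one extra degree of freedom, which is a ghost if the coupling is linear. We have not treated non-analytic couplings, matter couplings to derivatives of $C$, or higher order couplings of fermions. Within the class considered, a connection can enter the matter action, be sourced by matter and still have no dynamics of its own, and a single trace of the hypermomentum decides whether it does.

\end{document}
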